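\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tp}{\xrightarrow{P}}
\newcommand{\td}{\xrightarrow{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\begin{center}
{\Large\bfseries Efficient Estimation of Network Formation Models with Nontransferable Utility at Every Level of Sparsity\par}
\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper studies the logit model of dyadic network formation with nontransferable utility and individual fixed effects. For a network with $N$ nodes and density $\rho_N$, \citet{CW} prove that a pentad-GMM estimator is asymptotically normal if $N^5\rho_N^4\to\infty$. We construct an estimator that, under their assumptions, is asymptotically normal at the rate $N\rho_N^{1/2}$ whenever $N^2\rho_N\to\infty$. The rate is optimal, and no consistent estimator exists if $N^2\rho_N$ is bounded. The variance attains the efficiency bound exactly if $\rho_N\to0$, and up to an arbitrarily small loss otherwise. The main theorem allows arbitrary nonrandom fixed effects, with no sampling, moment or compactness condition. It also covers coefficients on a partner's characteristics, which the earlier identification condition excludes in sparse networks. Their optimal rate is the average degree $N\rho_N$, so they can be estimated consistently if and only if the average degree diverges.
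\end{abstract}

\section{Introduction}

Many relationships exist only when both parties want them. Models with nontransferable utility (NTU) capture this by letting each individual accept or reject a link separately. The researcher sees only the product of the two decisions, and each decision depends on an unobserved individual effect. These effects do not enter through one additive index, so the conditioning arguments available under transferable utility (TU) do not apply. Estimating them is also difficult, because in a sparse network many individuals have few links or none.

\citet{CW} found an exact way to remove the fixed effects in the logit NTU model, using configurations of five nodes. Their pentad-GMM estimator converges at the rate $N\rho_N^{1/2}$ when the average degree $N\rho_N$ is bounded away from zero. When $N\rho_N\to0$, the rate falls to $(N^5\rho_N^4)^{1/2}$. When $N^5\rho_N^4\to0$, the network has no connected five-node subgraph with probability approaching one, and their sample moment vanishes identically. Yet such a network can still have almost $N^{3/4}$ links. This leaves open how sparse the network can be, and how precisely preferences can be estimated.

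We answer both questions. Our estimator is asymptotically normal whenever the expected number of links diverges, and its rate is the square root of that number. In the ultra-sparse regime of \citet{CW}, this improves the rate by the factor $(N\rho_N)^{-3/2}$. We prove matching lower bounds for the range, the rate and the asymptotic variance. The fixed effects may be any real numbers, and inference requires no knowledge of the sparsity regime.

We also find a second threshold, which is specific to mutual consent. A partner's characteristic is absorbed by the fixed effects under TU but not under NTU, and its coefficient is the main object of the application in \citet{CW}. As the network becomes sparse, the NTU model approaches a TU model, and such a coefficient is identified only by a second-order term. We show that its optimal rate is $N\rho_N$. Our estimator attains this rate, and the efficiency bound, however slowly the average degree diverges.

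The estimator rests on a choice of scale. Let $F$ be the logistic cdf, and replace the fixed effect $\Gamma_i$ by $t_i=F(\Gamma_i)$. Estimate the $t_i$ by matching degrees. An individual estimate can have a large relative error, and it is zero for an isolated node. Nevertheless, at every level of sparsity, the sum of the squared errors is bounded in probability and the sum of the cubed errors vanishes. Link probabilities are smooth in $t_i$, including at zero, so one quadratic bias correction suffices in all regimes.

\textit{Related Literature}. Besides \citet{CW}, the closest paper is \citet{LSZ}. They combine degree equations, a one-step update and a bagged jackknife to attain the Cram\'er--Rao bound under NTU. They allow general link functions, but require symmetric covariates and compactly supported fixed effects, and hence a dense network. We borrow their plan of profiling by degrees and then taking one Newton step. Degree equations were used earlier by \citet{CDS} and \citet{Graham}. \citet{GLX} obtain identification and consistency under NTU with unknown error distributions. \citet{Marshall} studies NTU maximum likelihood with asymmetric regressors and no fixed effects. \citet{GLZ} obtain efficiency in a TU model with Gaussian random effects and polynomially growing degrees.

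Several of our tools are standard. The bias correction is analytical, as in \citet{HN} and \citet{FW}. The instruments are cross-fitted, as in \citet{Schick} and \citet{DML}. The preliminary estimator is a minimum-distance estimator in the spirit of \citet{Yatracos}.

Section~\ref{sec:model} presents the model and Section~\ref{sec:est} the estimator. Section~\ref{sec:asy} states the results, and Section~\ref{sec:concl} concludes. The appendices contain all proofs.

\section{Network Formation Model}\label{sec:model}

For individuals $i\ne j$ in $\{1,\dots,N\}$, we observe a link indicator $L_{ij}=L_{ji}$ and covariates $X_{ij}\in\mathbb R^d$, which need not be symmetric. The covariates and the unobserved effects $\Gamma_i\in\mathbb R$ are treated as nonrandom, and they may change with $N$.

\begin{assumption}[Mutual consent and bounded design]\label{as:model}
The links $L_{ij}$, $i<j$, are independent Bernoulli variables with means
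\[
P_{ij}=F(\Gamma_i+X_{ij}^\top\beta_0)\,F(\Gamma_j+X_{ji}^\top\beta_0).
\]
The covariates satisfy $\norm{X_{ij}}\le C_X$, and $\beta_0$ is an interior point of a fixed compact set $\mathcal B\subset\mathbb R^d$.
\end{assumption}

Put $t_i=F(\Gamma_i)$. By convention $L_{ii}=0$, $X_{ii}=0$ and $P_{ii}=t_i^2$. For $s\in(0,1)^N$, let $P_{ij}(\beta,s)$ be the link probability when the coefficient is $\beta$ and the fixed effects are $F^{-1}(s_i)$.

We divide the covariates into an \emph{ordinary} block $X_{O,ij}$ and an \emph{antisymmetric} block satisfying $X_{A,ij}=-X_{A,ji}$. Their coefficients are $\beta_O$ and $\beta_A$. Either block may be empty. A partner's characteristic $x_j$ belongs to the second block: it can be replaced by $x_j-x_i$, with the difference absorbed in $\Gamma_i$. Define
\[
T=\sum_it_i,\qquad S=\Big(T\sum_it_i^3\Big)^{1/2},\qquad \D=\mathrm{diag}(T\,I_O,\ S\,I_A),
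\]
where $I_O$ and $I_A$ are identity matrices for the two blocks. Let $R=S$ if there are antisymmetric covariates, and $R=T$ otherwise.

These quantities have simple meanings. When $T\to\infty$, the degree $L_{i+}=\sum_jL_{ij}$ has mean of order $t_iT$. Thus $T^2$ is of the order of the expected number of links. Likewise $S^2$ is of the order of $\sum_i(\E L_{i+})^3/\sum_i\E L_{i+}$, the mean squared expected degree at the end of a typical link.

\begin{assumption}[Identification]\label{as:id}
For every $K>1$ there is $c_K>0$ such that, for all large $N$,
\[
\sum_{i<j}\frac{\{P_{ij}(\beta,s)-P_{ij}\}^2}{P_{ij}}\ \ge\ c_K\norm{\D(\beta-\beta_0)}^2
\]
for all $\beta\in\mathcal B$ and all $s\in(0,1)^N$ with $K^{-1}\le s_i/t_i\le K$ for every $i$.
\end{assumption}

At $s=t$ the reverse inequality always holds, with another constant. So the assumption says that a change in the fixed effects cannot offset almost all of a change in $\beta$. Section~\ref{sec:iid} derives it from the assumptions of \citet{CW}, and separately from a rank condition on the covariates. The value $\beta_0=0$ is allowed.

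\section{Moment Conditions and Estimation}\label{sec:est}

\subsection{Profiling via Degrees}

Fitted values of $t_i$ may exceed one, so we first extend the model. Fix a closed cube $\mathcal R\supset\mathcal B$ and let $\bar x=C_X\max_{\beta\in\mathcal R}\norm\beta$. Fix a smooth, concave, nondecreasing function $\chi$ on $[0,\infty)$ that equals $s$ on $[0,1]$, is constant on $[2,\infty)$, and is at most $1+e^{-\bar x}/2$. For $s\ge0$ and $|x|\le\bar x$, set
\[
q(s,x)=\frac{e^x}{1+\chi(s)(e^x-1)},\qquad f(s,x)=s\,q(s,x),\qquad a(s,x)=\frac{f'(s,x)}{q(s,x)},
\]
where primes on $f$ denote derivatives in $s$. Then $f(F(\Gamma),x)=F(\Gamma+x)$. We write $f_{ij}=f(s_i,X_{ij}^\top\beta)$, and similarly $q_{ij},a_{ij},f'_{ij},f''_{ij}$. The formula $P_{ij}(\beta,s)=f_{ij}f_{ji}$ extends the model to $s\in[0,\infty)^N$. Its logarithmic derivative in $\beta$ is
\[
z_{ij}=\{1-\chi(s_i)q_{ij}\}X_{ij}+\{1-\chi(s_j)q_{ji}\}X_{ji}.
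\]

Assign the nodes to three groups, independently, uniformly, and independently of the data. \emph{Fold 1} consists of the pairs within a group, including the pairs $(i,i)$. \emph{Fold 2} consists of the pairs between groups. Define
\[
m^{(1)}_{ij}=3\cdot\one\{(i,j)\in\text{fold 1}\},\qquad m^{(2)}_{ij}=\tfrac32\cdot\one\{(i,j)\in\text{fold 2}\},\qquad y^{(k)}_i=\sum_jm^{(k)}_{ij}L_{ij}.
\]
For $\beta\in\mathcal R$, let $t^{(k)}(\beta)$ be the solution $s\in[0,\infty)^N$ of the degree equations
\begin{equation}\label{eq:deg}
\sum_{j=1}^Nm^{(k)}_{ij}P_{ij}(\beta,s)=y_i^{(k)},\qquad i=1,\dots,N.
\end{equation}
Write $P^{(k)}_{ij}(\beta)=P_{ij}(\beta,t^{(k)}(\beta))$.

\subsection{Instruments}

Fix $\kappa\in(0,1/2)$ and a smooth nondecreasing weight $\omega:[0,\infty)\to[1,2/\kappa]$. We require $\omega(p)\le1/(1-p)$ for $p<1$, with equality for $p\le1-\kappa$. With all terms evaluated at $(\beta,s)$ and $s=t^{(k)}(\beta)$, define
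\begin{align}
Z^{(k)}_{ij}(\beta)&=z_{ij}+a_{ij}v_i+a_{ji}v_j,&\sum_jm^{(k)}_{ij}s_jq_{ij}q_{ji}Z^{(k)}_{ij}&=0,\label{eq:Z}\\
G^{(k)}_{ij}(\beta)&=\omega(P^{(k)}_{ij})(z_{ij}+a_{ij}u_i+a_{ji}u_j),&\sum_jm^{(k)}_{ij}s_jq_{ij}q_{ji}a_{ij}G^{(k)}_{ij}&=0.\label{eq:G}
\end{align}
The equations on the right are imposed for every $i$. They are linear systems that determine $v_i,u_i\in\mathbb R^d$. The array $Z^{(k)}$ is the logarithmic derivative of $P^{(k)}(\beta)$, and $G^{(k)}$ estimates the optimal instrument.

Population versions $t^*,P^*,Z^*,G^*$ are defined by the same equations with $m^*_{ij}=1$ and $y^*_i=\sum_jP_{ij}$. In particular $t^*(\beta_0)=t$.

\subsection{The Bias-Corrected Estimator}

For a dyad in fold $k$, take the fitted probability from that fold and the instruments from the other: $\wh P_{ij}=P^{(k)}_{ij}$, $\wh Z_{ij}=Z^{(3-k)}_{ij}$ and $\wh G_{ij}=G^{(3-k)}_{ij}$. For $W\in\{Z,G\}$, define the sample moment
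\[
\Psi_W(b,\beta)=\sum_{i<j}\wh W_{ij}(b)\{L_{ij}-\wh P_{ij}(\beta)\},\qquad b,\beta\in\mathcal R.
\]
Construct $\wh\D$ from $\wh T^2=\sum_iL_{i+}$ and $\wh S^2=\sum_iL_{i+}^3/\sum_iL_{i+}$. The preliminary estimator $\wt\beta$ minimizes
\begin{equation}\label{eq:pilot}
\sup_{b\in\mathcal R}\norm{\wh\D^{-1}\Psi_Z(b,\beta)}\quad\text{over }\beta\in\mathcal B\text{ with }\max_it^{(2)}_i(\beta)\le1+\wh T^{-1/8}.
\end{equation}

Let $\mathcal N_k(i)$ be the set of $j\neq i$ with $(i,j)$ in fold $k$. With $f$ and its derivatives evaluated at $(\beta,t^{(k)}(\beta))$, define
\[
\wh B_k(\beta)=\frac12\sum_i\frac{\sum_{j\in\mathcal N_k(i)}\wh P_{ij}(1-\wh P_{ij})}{\big(\sum_{j\in\mathcal N_k(i)}f'_{ij}f_{ji}\big)^2}\sum_{j\in\mathcal N_k(i)}\wh G_{ij}f''_{ij}f_{ji}.
\]
The ratio estimates the variance of $t_i^{(k)}$, and the last sum measures the curvature of the moment in $t_i$. Our estimator and its covariance estimator are
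\begin{equation}\label{eq:est}
\wh\beta=\wt\beta+\wh H^{-1}\big\{\Psi_G(\wt\beta,\wt\beta)+\wh B_1(\wt\beta)+\wh B_2(\wt\beta)\big\},\qquad \wh V=\wh H^{-1}\wh\Omega\,(\wh H^{-1})^\top,
\end{equation}
where $\wh H=\sum_{i<j}\wh G_{ij}(\partial_\beta\wh P_{ij})^\top$ and $\wh\Omega=\sum_{i<j}\wh P_{ij}(1-\wh P_{ij})\wh G_{ij}\wh G_{ij}^\top$ are evaluated at $\wt\beta$. The proofs show that all these objects are well defined with probability approaching one. Otherwise they may be set arbitrarily.

\section{Asymptotic Analysis}\label{sec:asy}

\subsection{Asymptotic Properties of the Estimator}

Write $G_{ij}=G^*_{ij}(\beta_0)$, and define
\[
H=\sum_{i<j}\frac{P_{ij}}{\omega(P_{ij})}G_{ij}G_{ij}^\top,\qquad\Omega=\sum_{i<j}P_{ij}(1-P_{ij})G_{ij}G_{ij}^\top,\qquad V=H^{-1}\Omega H^{-1}.
\]

\begin{thm}[Asymptotic normality]\label{thm:main}
Suppose Assumptions~\ref{as:model} and~\ref{as:id} hold and $R\to\infty$. Then the eigenvalues of $\D V\D$ are bounded away from zero and infinity for large $N$,
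\begin{equation}\label{eq:lin}
\D(\wh\beta-\beta_0)=\D H^{-1}\sum_{i<j}G_{ij}(L_{ij}-P_{ij})+o_p(1),
\end{equation}
and $\D(\wh V-V)\D\tp0$. Moreover, for every nonzero $c\in\mathbb R^d$,
\[
V^{-1/2}(\wh\beta-\beta_0)\td N(0,I_d),\qquad\frac{c^\top(\wh\beta-\beta_0)}{(c^\top\wh Vc)^{1/2}}\td N(0,1).
\]
\end{thm}

Thus $\wh\beta_O$ converges at the rate $T$, and $\wh\beta_A$ at the rate $S$. Without antisymmetric covariates, $R\to\infty$ says only that the expected number of links diverges.

\subsection{Lower Bounds and Efficiency}

Let $\PP_\beta$ be the law of the network with coefficient $\beta$ and the true fixed effects. The next result shows that the rates and the range in Theorem~\ref{thm:main} cannot be improved, even if the fixed effects are known.

\begin{thm}[Optimality of the rates]\label{thm:lower}
Under Assumption~\ref{as:model}, for $\beta,\beta'$ in any fixed bounded set,
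\begin{equation}\label{eq:chi}
\int(d\PP_{\beta'}/d\PP_\beta)^2\,d\PP_\beta\le\exp\{C\norm{\D(\beta'-\beta)}^2\}.
\end{equation}
Hence there is $c>0$ such that, for every $N$, every coordinate $l$ and every estimator $\check\beta$,
\[
\sup_{\beta\in\mathcal B}\PP_\beta\big(|\check\beta_l-\beta_l|\ge c\min\{1,1/\D_{ll}\}\big)\ge1/4.
\]
\end{thm}

For the variance bound, consider submodels $(\beta_0+\D^{-1}x,\ \Gamma+\Phi x)$ indexed by $x\in\mathbb R^d$, where $\Phi$ is a nonrandom $N\times d$ matrix. We call such a submodel \emph{locally asymptotically normal (LAN) with information $J$} if its log-likelihood ratio is $x^\top\Delta_N-\frac12x^\top\bar Jx+o_p(1)$ for each $x$. Here $\bar J=\D^{-1}J\D^{-1}$ must have eigenvalues bounded away from zero and infinity, and $\bar J^{-1/2}\Delta_N\td N(0,I_d)$. By the convolution and local asymptotic minimax theorems \citep[Chapters 8--9]{vdV}, applied along subsequences, $J^{-1}$ is then a lower bound on the asymptotic variance.

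\begin{thm}[Efficiency]\label{thm:eff}
Suppose the conditions of Theorem~\ref{thm:main} hold.
\begin{enumerate}
\item[(i)] If only $o(R^2/T)$ nodes satisfy $\max_jF(\Gamma_i+X_{ij}^\top\beta_0)>1-\kappa$, then some LAN submodel has $V\preceq(1+o(1))J^{-1}$.
\item[(ii)] Suppose that there are no antisymmetric covariates, or that
\begin{equation}\label{eq:tight}
\lim_{K\to\infty}\limsup_{N\to\infty}\ \#\{i:\Gamma_i>K\}\Big/\sum_it_i^3=0.
\end{equation}
For every $\varepsilon>0$ and every sufficiently small $\kappa$, some LAN submodel has $V\preceq(1+\varepsilon)J^{-1}$ for all large $N$.
\end{enumerate}
\end{thm}

The only efficiency loss comes from capping the weight $1/(1-P_{ij})$ on nearly certain links. Without antisymmetric covariates, part (ii) makes this loss arbitrarily small with no condition on the fixed effects.

\subsection{Randomly Sampled Nodes}\label{sec:iid}

Now let $(X_i,\Gamma_i)$ be i.i.d.\ across nodes, with a law that may depend on $N$, and let $X_{ij}=w(X_i,X_j)$. Suppose Assumption~\ref{as:model} holds conditionally on the node characteristics, and put $\rho_N=\E P_{12}$. The matrices $\D$, $V$ and $J$ are now functions of the node characteristics.

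Let $h_N(\beta)$ be the pentad sample moment of \citet{CW}, with bounded instruments. Their Theorem~4.2 requires $N^5\rho_N^4\to\infty$, convergence of regime-specific covariance matrices, and the following two conditions (their Assumptions~4.2 and~4.4(i)--(ii)).
\begin{enumerate}
\item[(C1)] $\sup_N\E\Lambda_1^{16}<\infty$, where $\Lambda_1=\rho_N^{-1}\E[P_{12}\mid X_1,\Gamma_1]$.
\item[(C2)] $\rho_N^{-4}\E h_N(\beta)$ converges pointwise on $\mathcal B$ to a continuous function $h_0$. The only zero of $h_0$ is $\beta_0$, and its Jacobian there has full column rank.
\end{enumerate}

\begin{cor}[The full range under (C1) and (C2)]\label{cor:CW}
Assume (C1) and (C2), and treat all covariates as ordinary. If $N^2\rho_N\to\infty$, the conclusions of Theorems~\ref{thm:main} and~\ref{thm:eff}(ii) hold with $T\asymp N\rho_N^{1/2}$. If also $\rho_N\to0$, the conclusion of Theorem~\ref{thm:eff}(i) holds for every $\kappa$. Here the bounds on $T$ and $V$ hold with probability approaching one. If $N^2\rho_N=O(1)$, no estimator is consistent on a neighborhood of $\beta_0$.
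\end{cor}

Condition (C2) is a high-level condition, and it excludes partner characteristics in sparse networks. Indeed, the proof of Corollary~\ref{cor:CW} shows that (C1) and (C2) give Assumption~\ref{as:id} with $\D=TI_d$. An antisymmetric direction makes this impossible when $\rho_N\to0$, because then $S/T\tp0$. The following primitive condition covers both kinds of covariates, discrete or continuous.

\begin{assumption}[Rank condition]\label{as:rank}
$\Gamma_i=\nu_N+\xi_i$, where $\nu_N\le0$ is nonrandom, the law of $(X_i,\xi_i)$ does not depend on $N$, and $\E e^{3\xi_i}<\infty$. Let $\mathcal X$ be the set of $x$ such that $(x,\xi)$ lies in the support of this law for some $\xi$. Let $\mathcal X_2$ be the set of $x$ for which there are at least two such $\xi$. The map $w$ is bounded and continuous on $\mathcal X^2$, and the vectors $w(x,x')-w(x,x)$, with $x\in\mathcal X_2$ and $x'\in\mathcal X$, span $\mathbb R^d$.
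\end{assumption}

If $\mathcal X_2=\mathcal X$, the spanning condition is also necessary: when it fails, some combination of the covariates is absorbed by $\Gamma_i$. Under Assumption~\ref{as:rank}, we absorb $w(X_i,X_i)^\top\beta_0$ in $\xi_i$, so that $w(x,x)=0$. We then choose coordinates in which
\[
\big\{b:\ (w(x,x')+w(x',x))^\top b=0\text{ for all }x,x'\in\mathcal X\big\}=\{b:\ b_O=0\}.
\]

\begin{cor}[Two thresholds]\label{cor:rank}
Under Assumption~\ref{as:rank}, almost surely $T\asymp N\rho_N^{1/2}$, $S\asymp N\rho_N$, and Assumption~\ref{as:id} and \eqref{eq:tight} hold. Consequently:
\begin{enumerate}
\item[(a)] Without antisymmetric covariates, Theorems~\ref{thm:main} and~\ref{thm:eff} apply if $N^2\rho_N\to\infty$.
\item[(b)] With antisymmetric covariates, they apply if $N\rho_N\to\infty$.
\item[(c)] If $N\rho_N=O(1)$, no estimator of $\beta_A$ is consistent on a neighborhood of $\beta_0$. If also $N^2\rho_N\to\infty$, the estimator \eqref{eq:est} computed without $X_A$ estimates $\beta_O$ at the rate $N\rho_N^{1/2}$. If further $N\rho_N\to0$, it has the same normal limit as in the model with $\beta_A=0$, to which (a) applies.
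\end{enumerate}
\end{cor}

Table~\ref{tab} summarizes the rates.

\begin{table}[ht]
\centering\small
\caption{Convergence rates. ``None'' means that no consistent estimator exists.}\label{tab}
\begin{tabular}{lccc}
\toprule
Regime&Pentad-GMM under (C2)&Optimal for $\beta_O$&Optimal for $\beta_A$\\
\midrule
$N\rho_N\to\infty$&$N\rho_N^{1/2}$&$N\rho_N^{1/2}$&$N\rho_N$\\
$\rho_N\asymp N^{-1}$&$N^{1/2}$&$N^{1/2}$&none\\
$N^{-5/4}\ll\rho_N\ll N^{-1}$&$N^{5/2}\rho_N^2$&$N\rho_N^{1/2}$&none\\
$N^{-2}\ll\rho_N\lesssim N^{-5/4}$&not covered&$N\rho_N^{1/2}$&none\\
$\rho_N\lesssim N^{-2}$&not covered&none&none\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

The logit NTU model has two sparsity thresholds. Ordinary coefficients can be estimated once the number of links diverges, whereas coefficients on partner characteristics need diverging degrees. Above the relevant threshold, a bias-corrected estimator based on degree equations is asymptotically normal and efficient.

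Some questions remain. When antisymmetric covariates are present and $N\rho_N$ has a positive finite limit, we obtain the optimal rate for $\beta_O$ but no limit distribution. We have also not studied the finite-sample behavior of the estimator or the numerical solution of \eqref{eq:pilot}.

\appendix
\bigskip
\centerline{\textbf{\LARGE Appendices}}

\section{Setup and Auxiliary Lemmas}

The constants $c,C$ are positive and do not depend on $N$ or on node indices. The relation $\asymp$ means equality up to such constants. Vector-valued arrays are handled coordinatewise. Unrestricted sums include diagonal terms. Except in the proofs of the impossibility statements, $R\to\infty$ and $N$ is large.

\emph{Throughout the appendices, $z,v,u,Z,G$ are multiplied by $T\D^{-1}$.} The symbols $\Psi_W,\wh B_k,H,\Omega,V$ and their estimates keep their original meaning.

Since $0\le\chi-s\chi'\le\chi\le1+e^{-\bar x}/2$, we have $q,a,f'\asymp1$, and all their derivatives are bounded. Hence $P_{ij}(\beta,s)\asymp s_is_j$ and $y_i^*\asymp t_iT$. The antisymmetric block of $z_{ij}$ is
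\begin{equation}\label{eq:zA}
-(T/R)\{\chi(s_i)q_{ij}X_{A,ij}+\chi(s_j)q_{ji}X_{A,ji}\}.
\end{equation}
Thus $\norm{z_{ij}}\le C\{1+(s_i+s_j)T/R\}$, and $z_{ij}$ is Lipschitz in $(s_i,s_j)$ with constant $CT/R$. The Cauchy--Schwarz inequality and $t_i<1$ give $\sum_it_i^2\le S\le R\le T$. Define
\[
\pi_i=\frac{t_i}T,\qquad\mu_i=\frac{y_i^*+L_{i+}}{T^2},\qquad\gamma_i=1+\frac{y_i^*}R,\qquad\gamma_i^{(k)}=1+\frac{y_i^{(k)}}R.
\]
For weights $p\ge0$, let $\norm e_p^2=\sum_ip_ie_i^2$. Then $\pi_i\le C\mu_i$, $\E\mu_i\le C\pi_i$, $\norm\gamma_\pi\le C$ and $\max_i\gamma_i\le CT/R$. We call a random vector $e$ \emph{negligible} if $\norm e_\mu\tp0$.

With $A_{ij}=\Gamma_i+X_{ij}^\top\beta$, the log-odds of a link are
\begin{equation}\label{eq:odds}
A_{ij}+A_{ji}-\log(1+e^{A_{ij}}+e^{A_{ji}}).
\end{equation}
As long as $A_{ij}-\Gamma_i$ and $A_{ji}-\Gamma_j$ are bounded, the first and second derivatives of the last term in $(A_{ij},A_{ji})$ are $O(t_i+t_j)$. The sum $A_{ij}+A_{ji}$ does not involve $\beta_A$. Differentiating in $\beta$ therefore gives, at $(\beta_0,t)$,
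\begin{equation}\label{eq:zbound}
\norm{z_{ij}}\le C(1-P_{ij})(\gamma_i+\gamma_j).
\end{equation}

Each fold has three \emph{blocks}: one for each group in fold 1, and one for each pair of groups in fold 2.

\begin{lem}[Degrees]\label{lem:good}
Let $\mathcal E_k$ be the event that every group has $\sum t_i\ge T/4$, every block of fold $k$ contains between $cT^2$ and $CT^2$ links, $\max_iy_i^{(k)}\le CT$, and $\sum_i(y_i^{(k)})^3\le CT^2R^2$. For suitable constants, $\PP(\mathcal E_k)\to1$. Also, $\max_i|y_i^{(k)}-y_i^*|=O_p(T^{3/4})$, the vector $(y^{(k)}-y^*)/R$ is negligible, and $\wh\D\asymp\D$ with probability approaching one.
\end{lem}

\begin{proof}
The sum of $t_i$ over a group has mean $T/3$ and variance at most $T$. Given groups with sums at least $T/4$, each block count has mean of order $T^2$ and variance at most its mean.

For fixed $i$, the variables $m^{(k)}_{ij}L_{ij}$, $j\ne i$, are independent and bounded, with means $P_{ij}$. Hence $\E(y_i^{(k)}-y_i^*)^2\le Cy_i^*$, and for $r=3,4$,
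\[
\E\sum_i|y_i^{(k)}-y_i^*|^r\le C\sum_i\{y_i^*+(y_i^*)^2\}\le CT^2R.
\]
The same bounds hold for $L_{i+}=y_i^{(1)}/3+2y_i^{(2)}/3$. Since $\sum_i(y_i^*)^3\asymp T^2S^2$, the Markov and Minkowski inequalities give the claims about maxima, cubes and $\wh\D$. Finally, $T^2\mu_i\le2y_i^*+|L_{i+}-y_i^*|$, so $\E\norm{y^{(k)}-y^*}_\mu^2\le CR$.
\end{proof}

On $\mathcal E_k$, H\"older's inequality gives $\norm{\gamma^{(k)}}_\pi\le C$, and $\max_i\gamma^{(k)}_i\le CT/R$. On $\mathcal E=\mathcal E_1\cap\mathcal E_2$, we also have $\norm\gamma_\mu+\norm{\gamma^{(k)}}_\mu\le C$ and $\max_i\mu_i\le C/T$.

\begin{lem}[Linear systems]\label{lem:linear}
Let $m\in\{m^*,m^{(1)},m^{(2)}\}$ and $\sigma\in\{0,1\}$. Let $p\ge0$ have total mass of order one, and mass at least $c$ on each group if $m\ne m^*$. Let $\lambda_{ij}=\lambda_{ji}\asymp1$ and $\alpha_{ij}\asymp1$. If
\[
e_i=\sum_jm_{ij}p_j\lambda_{ij}\alpha_{ij}^\sigma(\alpha_{ij}v_i+\alpha_{ji}v_j)\quad\text{for all }i,
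\]
then $|v_i|\le C(|e_i|+\norm e_p)$ for all $i$. In particular, the system is invertible.
\end{lem}

\begin{proof}
For $m^{(1)}$ the system splits into three systems of type $m^*$, so consider $m^*$ and $m^{(2)}$. Choose signs $\epsilon_i=\pm1$ with $\epsilon_iv_i=|v_i|$, and let $U=\{i:\epsilon_i=1\}$. After changing all signs if necessary, $\sum_{j\in U}m_{ij}p_j\ge c$ for every $i$. For $m^*$, this holds because one sign carries half the mass. For $m^{(2)}$, it holds because one sign carries half the mass in each of two groups.

Multiply equation $i$ by $p_i\epsilon_i|v_i|^\sigma$ and sum over $i$. The right side becomes
\[
\tfrac12\sum_{i,j}m_{ij}p_ip_j\lambda_{ij}(\epsilon_i+\epsilon_j)(\alpha_{ij}v_i+\alpha_{ji}v_j)\quad\text{or}\quad\tfrac12\sum_{i,j}m_{ij}p_ip_j\lambda_{ij}(\alpha_{ij}v_i+\alpha_{ji}v_j)^2,
\]
for $\sigma=0$ and $\sigma=1$ respectively. Every term is nonnegative. Keeping the terms with $i,j\in U$ shows that $A=\sum_{i\in U}p_iv_i$ satisfies $A^{1+\sigma}\le C\norm v_p^\sigma\norm e_p$.

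For $i\notin U$, equation $i$ gives $|v_i|\le C(|e_i|+A)$. Hence $\sum_jp_j|v_j|\le C(A+\norm e_p)$. For every $i$, equation $i$ now gives $|v_i|\le C(|e_i|+A+\norm e_p)$. So $\norm v_p\le C(A+\norm e_p)$, and therefore $A\le C\norm e_p$.
\end{proof}

\begin{lem}[Degree equations]\label{lem:deg}
The following hold on $\mathcal E_k$, uniformly in $\beta\in\mathcal R$.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:deg} has a unique solution, and $t_i^{(k)}\asymp y_i^{(k)}/T$.
\item[(b)] If $s_i\asymp y_i^{(k)}/T$ and $\sum_jm^{(k)}_{ij}P_{ij}(\beta,s)-y_i^{(k)}=Ts_ie_i$ for all $i$, then $|t_i^{(k)}-s_i|\le Cs_i(|e_i|+\norm e_\mu)$.
\item[(c)] $T\D^{-1}\partial_\beta P^{(k)}_{ij}=P^{(k)}_{ij}Z^{(k)}_{ij}$. Derivatives in $\beta$ of any fixed order, including order zero, are $O(t_i^{(k)})$ for $t_i^{(k)}$, $O(\gamma_i^{(k)})$ for $v_i$ and $u_i$, and $O(\gamma_i^{(k)}+\gamma_j^{(k)})$ for $Z^{(k)}_{ij}$ and $G^{(k)}_{ij}$.
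\end{enumerate}
Parts (a) and (c) also hold for the population versions, with $y^*$ and $\gamma$.
\end{lem}

\begin{proof}
Drop the index $k$ from $m$ and $y$. Summing \eqref{eq:deg} over each group shows that fitted and observed totals agree in each block. For fold 2, this uses the fact that three numbers are determined by their pairwise sums. So the group sums $T_g$ of any solution satisfy $T_g^2\asymp T^2$ in fold 1, and $T_gT_{g'}\asymp T^2$ for $g\neq g'$ in fold 2. In both cases $T_g\asymp T$. Equation $i$ then shows that the $i$th coordinate of the solution is of order $y_i/T$.

At $\beta=0$ we have $P_{ij}(0,s)=s_is_j$. The block totals determine the $T_g$, and $s_i=y_i/\sum_jm_{ij}s_j$ gives an explicit solution. On $\{i:y_i>0\}$, the Jacobian of \eqref{eq:deg} in $\log s$ is invertible by Lemma~\ref{lem:linear} with $\sigma=0$ and $p=s/T$. The set of $\theta\in[0,1]$ for which a solution exists at $\theta\beta$ is therefore open. It is closed by the preceding bounds. This proves existence and smoothness.

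For (b), put $\ell_i=\log(s_i/t_i^{(k)})$ on $\{i:y_i>0\}$. Integrating along the segment between $\log t^{(k)}$ and $\log s$ gives
\[
P_{ij}(\beta,s)-P_{ij}^{(k)}=s_is_j(\alpha_{ij}\ell_i+\alpha_{ji}\ell_j),\qquad\alpha_{ij}\asymp1.
\]
Lemma~\ref{lem:linear} with $p=s/T\le C\mu$ proves (b). Taking $e=0$ proves uniqueness.

For (c), differentiate \eqref{eq:deg}. On $\{i:y_i>0\}$, the vector $T\D^{-1}\partial_\beta\log t_i^{(k)}$ solves \eqref{eq:Z}, which gives the identity. Without the scaling $T\D^{-1}$, that system has a bounded inhomogeneous term. Repeated differentiation and Lemma~\ref{lem:linear} thus bound all derivatives of $\log t_i^{(k)}$. By \eqref{eq:zA}, all total derivatives of the scaled $z_{ij}$ are then $O(\gamma_i^{(k)}+\gamma_j^{(k)})$. Since $\norm{\gamma^{(k)}}_p\le C$ for $p=t^{(k)}/T$, differentiating \eqref{eq:Z} and \eqref{eq:G} and applying Lemma~\ref{lem:linear} inductively gives the remaining bounds. The population case is the same argument with a single group.
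\end{proof}

\section{Asymptotic Theory}

\subsection{A law of large numbers}

Fix a fold $k$ and a nonrandom $\beta\in\mathcal R$, which may depend on $N$. Write $m,y,\wh t,t^*$ for $m^{(k)},y^{(k)},t^{(k)}(\beta),t^*(\beta)$. Call nonrandom functions $\varphi_{ij}(s,s')$ \emph{admissible} if $|\varphi_{ij}(t_i^*,t_j^*)|\le C(\gamma_i+\gamma_j)$ and they are Lipschitz with constant $CT/R$ on bounded sets.

\begin{lem}\label{lem:lln}
\begin{enumerate}
\item[(a)] The vector $(T/R)(\wh t-t^*)$ is negligible.
\item[(b)] For admissible $\varphi$, and for both $s=\wh t$ and $s=t^*$, the following vector is negligible:
\[
\Big(T^{-1}\sum_j\{m_{ij}s_j\varphi_{ij}(s_i,s_j)-t_j^*\varphi_{ij}(t_i^*,t_j^*)\}\Big)_{i\le N}.
\]
\item[(c)] $T^{-1}\sum_ic_i(\wh t_i-t_i^*)\tp0$ for nonrandom $|c_i|\le C\gamma_i^2$.
\item[(d)] $\norm{Z^{(k)}_{ij}-Z^*_{ij}}+\norm{G^{(k)}_{ij}-G^*_{ij}}\le e_i+e_j$ for a negligible vector $e$.
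\item[(e)] $T^{-2}\sum_{i<j}c_{ij}(m_{ij}P^{(k)}_{ij}-P^*_{ij})\tp0$ for nonrandom symmetric $|c_{ij}|\le C(\gamma_i^2+\gamma_j^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, for nonrandom $|c_{ij}|\le C(\gamma_i+\gamma_j)$, the vector with entries
\begin{equation}\label{eq:basic}
T^{-2}\sum_jc_{ij}(m_{ij}y_j-y_j^*)=T^{-2}\sum_{j,l}c_{ij}(m_{ij}m_{jl}L_{jl}-P_{jl})
\end{equation}
is negligible. On $\mathcal E$, the terms in which $i,j,l$ are not distinct contribute $O(1/R)$, because $|c_{ij}|\le CT/R$. The sum of the other terms is independent of $\mu_i$. Given the group of $i$, these terms are centered, and two of them are independent unless their dyads $\{j,l\}$ intersect. Their sum thus has second moment at most
\[
CT^{-4}\Big[\sum_{j,l}(\gamma_i+\gamma_j+\gamma_l)^2P_{jl}+\sum_j\Big\{\sum_l(\gamma_i+\gamma_j+\gamma_l)P_{jl}\Big\}^2\Big]\le C\gamma_i^2/T.
\]
Multiplying by $\E\mu_i\le C\pi_i$ and summing over $i$ proves the claim.

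Next consider the approximate solution $\bar s_i=t_i^*y_i/y_i^*$. Since $y_i^*=t_i^*\sum_jt_j^*(q_{ij}q_{ji})(t^*)$, its residual in Lemma~\ref{lem:deg}(b) is
\[
e_i=T^{-1}\sum_j\{m_{ij}\bar s_j(q_{ij}q_{ji})(\bar s)-t_j^*(q_{ij}q_{ji})(t^*)\}.
\]
By Lemma~\ref{lem:good}, $\max_i|\bar s_i-t_i^*|=O_p(T^{-1/4})$. Up to a uniform error of that order, $e_i$ has the form \eqref{eq:basic} with bounded coefficients. Hence $(\gamma_ie_i)_i$ is negligible. Put $r_i=\min\{1,|e_i|+\norm e_\mu\}$. Lemma~\ref{lem:deg} gives
\begin{equation}\label{eq:rough}
|\wh t_i-\bar s_i|\le C\bar s_ir_i,\qquad(\gamma_ir_i)_i\text{ negligible}.
\end{equation}

(a) By \eqref{eq:rough}, $(T/R)|\wh t_i-t_i^*|\le C\gamma_ir_i+C|y_i-y_i^*|/R$. Both terms are negligible.

(b) For $s=\wh t$, first replace the arguments of $\varphi_{ij}$ by $(t_i^*,t_j^*)$. The error is negligible by (a). Next replace $\wh t_j$ by $\bar s_j$. The error is at most $C\gamma_i\norm r_\mu$. What remains has the form \eqref{eq:basic}. For $s=t^*$, the $m_{ij}$, $j\ne i$, are independent with mean one. So entry $i$ has second moment $O(\gamma_i^2/T)$, and it is independent of $\mu_i$.

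(c) By \eqref{eq:rough} and the Cauchy--Schwarz inequality, we may replace $\wh t$ by $\bar s$. The variables $m_{ij}L_{ij}$, $i<j$, are pairwise independent. The resulting sum therefore has mean $O(1/T)$ and variance at most $CT^{-2}\sum_i\pi_i\gamma_i^4\le C/R^2$.

(d) Insert the population solutions $v^*,u^*$ into the sample systems \eqref{eq:Z} and \eqref{eq:G}, divided by $T$. The functions multiplying $m_{ij}s_j$ are admissible, so the residuals are negligible by (b). Lemma~\ref{lem:linear} shows that $v-v^*$ and $u-u^*$ are negligible. Combine this with (a).

(e) Write $c_{ij}=\gamma_ic'_{ij}+\gamma_jc'_{ji}$, where $c'_{ij}=\gamma_ic_{ij}/(\gamma_i^2+\gamma_j^2)=O(\gamma_i)$, and set $c'_{ii}=0$. Then
\[
T^{-2}\sum_{i<j}c_{ij}m_{ij}P^{(k)}_{ij}=\sum_i\frac{\wh t_i\gamma_i}T\cdot\frac1T\sum_jm_{ij}\wh t_jq_{ij}q_{ji}c'_{ij}.
\]
Apply (b) to the inner sum, and then (c) to the outer sum.
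\end{proof}

\subsection{Expansion of the sample moment}

In this subsection $\beta=\beta_0$. Keep the fold $k$ fixed, let $l=3-k$, and let $\bar m\in\{3,3/2\}$ be the nonzero value of $m_{ij}$. Let $\mathcal F$ be the $\sigma$-field generated by the groups and the links in fold $l$. For a symmetric $\mathcal F$-measurable array $g$ with $|g_{ij}|\le C(\gamma_i^{(l)}+\gamma_j^{(l)})$ on $\mathcal E_l$, put
\[
M(g)=T^{-1}\sum_{i<j}m_{ij}g_{ij}(L_{ij}-P^{(k)}_{ij}),\qquad M_0(g)=T^{-1}\sum_{i<j}m_{ij}g_{ij}(L_{ij}-P_{ij}).
\]

\begin{lem}\label{lem:exp}
(a) $\E[|M(g)|\one_{\mathcal E}]\le C$, and $\max_i|\wh t_i-t_i|=O_p(T^{-1/4})$.

(b) $M(G^{(l)})+\bar m\,\D^{-1}\wh B_k(\beta_0)=M_0(G)+o_p(1)$.
\end{lem}

\begin{proof}
We work on $\mathcal E_l\in\mathcal F$, and write $\E_{\mathcal F}$ for conditional expectation. Unless stated otherwise, $f$ and its derivatives are evaluated at $t$. Write $\langle\varphi_{ij}\rangle_i=T^{-1}\sum_{j\ne i}m_{ij}\varphi_{ij}$.

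\emph{Step 1: an infeasible estimator of $t_i$.} Define $t_i^\circ$ and $\eta_i$ by
\[
\sum_{j\ne i}m_{ij}f(t_i^\circ,X_{ij}^\top\beta_0)f_{ji}=y_i,\qquad\eta_i=\frac{\sum_{j\ne i}m_{ij}(L_{ij}-P_{ij})}{T\langle f'_{ij}f_{ji}\rangle_i}.
\]
As a function of $t_i^\circ$, the first sum vanishes at zero, has slope of order $T$, and has second derivative $O(T)$. Hence $t_i^\circ\asymp y_i/T$, and $\delta_i=t_i^\circ-t_i$ satisfies $|\delta_i|\le C|\eta_i|$ and $\delta_i=\eta_i+O(\eta_i^2)$. It follows that
\[
\Delta_{ij}:=f(t_i^\circ,X_{ij}^\top\beta_0)-f_{ij}=f'_{ij}\eta_i+\varepsilon_{ij},\qquad|\varepsilon_{ij}|\le C\eta_i^2.
\]
The variables $\eta_i$ and $\eta_j$ share at most one dyad. Bernoulli moment bounds therefore give, for $\mathcal F$-measurable $b$,
\begin{equation}\label{eq:eta}
\begin{gathered}
\E_{\mathcal F}\eta_i^2\le C\pi_i,\qquad\E_{\mathcal F}\eta_i^4\le C\pi_i/T,\\
\E_{\mathcal F}\Big(\sum_ib_i\eta_i\Big)^2\le C\norm b_\pi^2,\qquad\Var_{\mathcal F}\Big(\sum_ib_i\eta_i^2\Big)\le C\norm b_\pi^2/T.
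\end{gathered}
\end{equation}
The last bound uses $|\mathrm{Cov}_{\mathcal F}(\eta_i^2,\eta_j^2)|\le CP_{ij}/T^4$ for $i\ne j$. In particular $\E_{\mathcal F}(\sum_i\eta_i^2)^2\le C$.

Let $\mathcal F_i$ be generated by $\mathcal F$ and the links of node $i$. For $\mathcal F_i$-measurable coefficients $c_j$,
\begin{equation}\label{eq:row}
\E\Big[\Big(\sum_{j\ne i}c_j\eta_j\Big)^2\,\Big|\,\mathcal F_i\Big]\le C\max_jc_j^2\qquad\text{on }\{y_i\le CT\}.
\end{equation}
Indeed, take $\max_j|c_j|=1$. The dyads containing $i$ contribute at most $C(y_i+y_i^*)/T$ to the sum. The other dyads form a centered sum with variance $O(T^{-2}\sum_{j<j'}P_{jj'})=O(1)$.

\emph{Step 2: comparison with $\wh t$.} The residual of $s=t^\circ$ in Lemma~\ref{lem:deg}(b) satisfies
\[
Te_i=\sum_{j\ne i}m_{ij}q(t_i^\circ,X_{ij}^\top\beta_0)\Delta_{ji}+m_{ii}t_i^\circ.
\]
Both $t_i^\circ$ and $\mu_i$ are $\mathcal F_i$-measurable. So \eqref{eq:eta} and \eqref{eq:row} give $\E[T^2\norm e_\mu^2\one_{\mathcal E}]\le C$. With $\varrho_i=T(|e_i|+\norm e_\mu)$, we obtain on $\mathcal E$
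\begin{equation}\label{eq:fine}
|\wh t_i-t_i^\circ|\le C\mu_i\varrho_i,\qquad\E[\norm\varrho_\mu^2\one_{\mathcal E}]\le C.
\end{equation}
Thus $\sum_i|\wh t_i-t_i^\circ|=O_p(1)$ and $\max_i|\wh t_i-t_i^\circ|=O_p(T^{-1/2})$. Also $\sum_i\delta_i^4=O_p(1/T)$. This proves the second claim in (a).

\emph{Step 3: decomposition.} We have $M(g)=M_0(g)-A_1-A_2-A_3$, where
\begin{gather*}
A_1=\sum_i\langle g_{ij}f_{ji}\Delta_{ij}\rangle_i,\qquad A_2=T^{-1}\sum_{i<j}m_{ij}g_{ij}\Delta_{ij}\Delta_{ji},\\
A_3=T^{-1}\sum_{i<j}m_{ij}g_{ij}\{P_{ij}(\beta_0,\wh t)-P_{ij}(\beta_0,t^\circ)\}.
\end{gather*}
The conditional variance of $M_0(g)$ is bounded.

For $A_1$, put $b_{1i}=\langle g_{ij}f'_{ij}f_{ji}\rangle_i$ and $b_{2i}=\langle g_{ij}f''_{ij}f_{ji}\rangle_i$. Both are $O(\gamma_i^{(l)})$. A Taylor expansion gives
\[
A_1=\sum_ib_{1i}\{\eta_i+O(\eta_i^2)\}+\frac12\sum_ib_{2i}\eta_i^2+O\Big(\sum_i\gamma_i^{(l)}|\eta_i|^3\Big).
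\]
By \eqref{eq:eta}, $\E_{\mathcal F}|\eta_i|^3\le C\pi_iT^{-1/2}$. Hence
\begin{equation}\label{eq:A1}
\E_{\mathcal F}|A_1-B(g)|\le C\norm{b_1}_\pi+CT^{-1/2},\qquad B(g):=\frac12\sum_ib_{2i}\E_{\mathcal F}\eta_i^2=O(1).
\end{equation}

For $A_2$, use $|g_{ij}|/T\le C/R$ and expand $\Delta_{ij}\Delta_{ji}$ into three kinds of terms. The terms in $\eta_i\eta_j$ form a quadratic form in the independent centered links, with coefficients $O(R^{-1}T^{-2})$. Since $\sum_{i<j}P_{ij}\le CT^2$, its diagonal part has mean absolute value $O(1/R)$, and its off-diagonal part has variance $O(1/R^2)$. For the terms in $\varepsilon_{ij}\eta_j$, apply \eqref{eq:row} for each $i$. Their total mean absolute value on $\mathcal E$ is at most $CR^{-1}\sum_i\E_{\mathcal F}\eta_i^2$. The terms in $\varepsilon_{ij}\varepsilon_{ji}$ total at most $CR^{-1}(\sum_i\eta_i^2)^2$. So $\E[|A_2|\one_{\mathcal E}]\le C/R$.

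Finally, \eqref{eq:fine} gives $|A_3|\le C\sum_i\gamma_i^{(l)}|\wh t_i-t_i^\circ|\le C\norm\varrho_\mu$ on $\mathcal E$. This completes the proof of (a).

\emph{Step 4: the case $g=G^{(l)}$.} By Lemma~\ref{lem:lln}(d), the conditional variance of $M_0(g)-M_0(G)$ tends to zero in probability.

The population version of \eqref{eq:G} reads $\sum_jG_{ij}f'_{ij}f_{ji}=0$. Lemma~\ref{lem:lln}(b) and (d) therefore show that $b_1$ is negligible. The diagonal term omitted from $b_{1i}$ is only $O(\gamma_i/T)$. The same holds for the vector $\wh b_1$ obtained by evaluating $f'_{ij}f_{ji}$ at $\wh t$. So \eqref{eq:A1} gives $A_1=B(g)+o_p(1)$. Expanding $A_3$ around $\wh t$, with $r_i=\wh t_i-t_i^\circ$, gives
\[
|A_3|\le\Big|\sum_i\wh b_{1i}r_i\Big|+C\sum_i\gamma_i^{(l)}r_i^2+\frac CR\Big(\sum_i|r_i|\Big)^2.
\]
Each term is $o_p(1)$ by \eqref{eq:fine}.

It remains to compare $B(g)$ with $\bar m\,\D^{-1}\wh B_k(\beta_0)$. These are the values at $s=t$ and at $s=\wh t$ of
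\[
\frac{\bar m}2\sum_i\frac{s_i}T\cdot\frac{\langle q_{ij}f_{ji}(1-f_{ij}f_{ji})\rangle_i\ \langle g_{ij}f''_{ij}f_{ji}\rangle_i}{\langle f'_{ij}f_{ji}\rangle_i^2}.
\]
By Lemma~\ref{lem:lln}(b) and (d), at either value of $s$, each of the three averages differs negligibly from its nonrandom population counterpart. The two averages that do not involve $g$ are bounded, the denominator is bounded away from zero, and the population ratio is $O(\gamma_i)$. By the Cauchy--Schwarz inequality, replacing the ratio by its population value costs $o_p(1)$. Lemma~\ref{lem:lln}(c) then shows that the two values differ by $o_p(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: population matrices.} Let $\bar H=\D^{-1}H\D^{-1}$ and $\bar\Omega=\D^{-1}\Omega\D^{-1}$. Then $\bar\Omega\preceq\bar H\preceq CI$. Apply Assumption~\ref{as:id} at $\beta=\beta_0+\theta T\D^{-1}x$ and $s_i=t_ie^{\theta b_i}$, and let $\theta\to0$. For all $x\in\mathbb R^d$ and $b\in\mathbb R^N$, this gives
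\begin{equation}\label{eq:local}
T^{-2}\sum_{i<j}P_{ij}(z_{ij}^\top x+a_{ij}b_i+a_{ji}b_j)^2\ge c\norm x^2.
\end{equation}
Since $\omega\ge1$, we obtain $\bar H\succeq cI$, with $c$ independent of $\kappa$.

For any vectors $b_i\in\mathbb R^d$ with $b_i=O(\gamma_i)$, the population version of \eqref{eq:G} gives
\begin{equation}\label{eq:orth}
T^{-2}\sum_{i<j}P_{ij}G_{ij}(z_{ij}+a_{ij}b_i+a_{ji}b_j)^\top=\bar H+O(1/T).
\end{equation}
The remainder comes from the diagonal terms. Take $b_i=0$, and use the Cauchy--Schwarz inequality and \eqref{eq:zbound}. For unit $x$, this yields $c\le C(x^\top\bar\Omega x)^{1/2}$. So $\bar\Omega\succeq cI$, and $\D V\D=\bar H^{-1}\bar\Omega\bar H^{-1}$ has the stated eigenvalue bounds.

\emph{Step 2: uniform bounds.} For $W\in\{Z,G\}$, let $\psi_W=\D^{-1}\Psi_W$. By Lemma~\ref{lem:deg}(c), the derivative of $-\psi_W(b,\beta)$ with respect to $\D\beta$ is
\[
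\wh A_W(b,\beta)=\sum_{k=1}^2\frac k3\,T^{-2}\sum_{i<j}m^{(k)}_{ij}P^{(k)}_{ij}(\beta)W^{(3-k)}_{ij}(b)Z^{(k)}_{ij}(\beta)^\top.
\]
Let $A_W(b,\beta)=T^{-2}\sum_{i<j}P^*_{ij}(\beta)W^*_{ij}(b)Z^*_{ij}(\beta)^\top$. Lemma~\ref{lem:lln}(d) and (e) give $\wh A_W-A_W\tp0$ pointwise. By Lemma~\ref{lem:deg}(c), both functions have bounded Lipschitz constants on $\mathcal E$. So the convergence is uniform on $\mathcal R^2$. The same argument makes Lemma~\ref{lem:lln}(a) uniform in $\beta$.

Each derivative in $b$ of $W^{(3-k)}(b)$ is an array $g$ allowed in Lemma~\ref{lem:exp}. Every smooth function $\phi$ on a cube satisfies $\sup|\phi|\le C\sum_{\alpha\in\{0,1\}^d}\int|\partial^\alpha\phi|$. Lemma~\ref{lem:exp}(a) and Fubini's theorem therefore give
\begin{equation}\label{eq:sup}
\sup_{b\in\mathcal R}\big\{\norm{\psi_W(b,\beta_0)}+\norm{\partial_b\psi_W(b,\beta_0)}\big\}=O_p(1).
\end{equation}

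\emph{Step 3: the preliminary estimator.} By Lemma~\ref{lem:exp}(a), $\beta_0$ is feasible in \eqref{eq:pilot} with probability approaching one. Since $\wh\D\asymp\D$, it follows that $\sup_b\norm{\psi_Z(b,\wt\beta)}=O_p(1)$. Put $x=\D(\wt\beta-\beta_0)$ and $\beta_\theta=\beta_0+\theta(\wt\beta-\beta_0)$. Because $Z^*$ is the scaled logarithmic derivative of $P^*$,
\[
Q:=\sum_{i<j}\{P^*_{ij}(\wt\beta)-P_{ij}\}\log\frac{P^*_{ij}(\wt\beta)}{P_{ij}}=\int_0^1\!\!\int_0^1x^\top A_Z(\beta_{\theta'},\beta_\theta)x\,d\theta\,d\theta'.
\]
With $\wh A_Z$ in place of $A_Z$, the double integral equals $\int_0^1x^\top\{\psi_Z(\beta_{\theta'},\beta_0)-\psi_Z(\beta_{\theta'},\wt\beta)\}d\theta'$. Therefore
\begin{equation}\label{eq:Q}
Q\le O_p(1)\norm x+o_p(1)\norm x^2.
\end{equation}

We now show that $Q\ge c\norm x^2$ with probability approaching one. By \eqref{eq:local}, $A_Z(\beta_0,\beta_0)\succeq cI$. Lipschitz continuity then gives the bound whenever $\norm{\wt\beta-\beta_0}\le\epsilon$, for a fixed small $\epsilon>0$.

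Otherwise $\norm x\ge\epsilon R$. Write $t^*=t^*(\wt\beta)$ and $s_i=\min\{t_i^*,1\}$, so that $s_i\asymp t_i^*\asymp t_i$. By continuity, Assumption~\ref{as:id} applies to $(\wt\beta,s)$. Since $Q\asymp\sum_{i<j}\{P^*_{ij}(\wt\beta)-P_{ij}\}^2/P_{ij}$, the triangle inequality gives
\[
Q^{1/2}\ge c\norm x-CT\norm{(t^*-1)_+}_\pi.
\]
If $t_i^*>1$, then $t_i\ge c$. So the constraint in \eqref{eq:pilot} and the uniform version of Lemma~\ref{lem:lln}(a) imply
\[
T\norm{(t^*-1)_+}_\pi\le T\norm{t^*-t^{(2)}(\wt\beta)}_\pi+C\wh T^{-1/8}S=o_p(R).
\]
This proves $Q\ge c\norm x^2$. Together with \eqref{eq:Q}, it gives $x=O_p(1)$.

\emph{Step 4: the update.} By \eqref{eq:orth}, $A_G(\beta_0,\beta_0)=\bar H+o(1)$. Since $\wt\beta\tp\beta_0$, Step 2 gives $\D^{-1}\wh H\D^{-1}=\bar H+o_p(1)$ and
\[
\psi_G(\wt\beta,\wt\beta)=\psi_G(\beta_0,\beta_0)-\bar Hx+o_p(1).
\]
By Lemma~\ref{lem:deg}(c), $\D^{-1}\wh B_k(\beta)$ has a bounded Lipschitz constant on $\mathcal E$. Divide Lemma~\ref{lem:exp}(b) by $\bar m$, and add the two folds:
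\[
\psi_G(\beta_0,\beta_0)+\D^{-1}\{\wh B_1(\wt\beta)+\wh B_2(\wt\beta)\}=T^{-1}\sum_{i<j}G_{ij}(L_{ij}-P_{ij})+o_p(1).
\]
Substituting into \eqref{eq:est} proves \eqref{eq:lin}. The summands on the right are independent and uniformly $O(1/R)$, and their total variance is $\bar\Omega$. The Lindeberg--Feller theorem gives asymptotic normality.

Finally, $\D^{-1}\wh\Omega\D^{-1}$ is Lipschitz in the point of evaluation, so we may evaluate it at $\beta_0$. Lemma~\ref{lem:exp}(a) allows us to replace $1-\wh P_{ij}$ by $1-P_{ij}$. Lemma~\ref{lem:lln}(d) and (e) then give $\D^{-1}\wh\Omega\D^{-1}=\bar\Omega+o_p(1)$. The claims about $\wh V$ follow.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $b=\beta'-\beta$. By \eqref{eq:odds}, the log-odds of dyad $(i,j)$ change by a bounded amount $\theta_{ij}$, with $|\theta_{ij}|\le C\{\norm{b_O}+(t_i+t_j)\norm{b_A}\}$. The second moment of that dyad's likelihood ratio is at most $1+Ct_it_j\theta_{ij}^2$. Since $\sum_{i,j}t_it_j(t_i+t_j)^2\le4S^2$, multiplying over dyads proves \eqref{eq:chi}.

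Now let $\beta'$ differ from $\beta_0$ by $2c\min\{1,1/\D_{ll}\}$ in coordinate $l$. For small $c$, we have $\beta'\in\mathcal B$, and the total variation distance between the two laws is at most $1/2$. The events that $\check\beta_l$ is strictly within $c\min\{1,1/\D_{ll}\}$ of $\beta_{0,l}$ and of $\beta'_l$ are disjoint. So one of the two error probabilities is at least $1/4$.\qed

\subsection{Proof of Theorem~\ref{thm:eff}}

Let $u$ be the population solution of \eqref{eq:G} at $\beta_0$. Write $\omega_{ij}=\omega(P_{ij})$, $e_{ij}=z_{ij}+a_{ij}u_i+a_{ji}u_j$ and $\lambda_i=1/(1-t_i)$. Let $\mathcal H$ be a set of nodes outside which $\lambda_i$ is bounded. Define $e'_{ij}$ like $e_{ij}$, with $u_i$ replaced by zero on $\mathcal H$.

Consider the submodel that moves $\beta$ by $\D^{-1}x$, moves $\Gamma_i$ by $\lambda_iu_i^\top x/T$ for $i\notin\mathcal H$, and leaves the other fixed effects unchanged. The derivative of $\log P_{ij}$ in $x$ is $e'_{ij}/T$. Each index $A_{ij}$ moves by $O(1/R)$, and $A_{ij}+A_{ji}$ moves by $O((\gamma_i+\gamma_j)/T)$. By \eqref{eq:odds}, the log-odds change by
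\[
\theta_{ij}=\ell_{ij}^\top x+O\Big(\frac{\gamma_i+\gamma_j}{TR}\Big),\qquad\ell_{ij}=\frac{e'_{ij}}{T(1-P_{ij})}=O\Big(\frac{\gamma_i+\gamma_j}T\Big).
\]
As $\max|\theta_{ij}|\to0$, the log-likelihood ratio is $\sum_{i<j}\theta_{ij}(L_{ij}-P_{ij})-\frac12\sum_{i<j}P_{ij}(1-P_{ij})\theta_{ij}^2+o(1)$. By \eqref{eq:local} and the Lindeberg--Feller theorem, the submodel is LAN, with
\[
\bar J=T^{-2}\sum_{i<j}\frac{P_{ij}}{1-P_{ij}}e'_{ij}e_{ij}'^\top.\qquad\text{Compare}\qquad\bar H=T^{-2}\sum_{i<j}P_{ij}\omega_{ij}e_{ij}e_{ij}^\top.
\]
We know that $\D V\D\preceq\bar H^{-1}$, and that $\bar H\succeq cI$ with $c$ independent of $\kappa$. It thus suffices to choose $\mathcal H$ so that $\bar J-\bar H$ is bounded above by a small multiple of $I$.

(i) Let $\mathcal H$ be the set of nodes in the statement. Dyads that avoid $\mathcal H$ contribute equally to $\bar J$ and $\bar H$. The other dyads contribute at most $C\sum_{i\in\mathcal H}\pi_i\gamma_i^2\le C|\mathcal H|T/R^2=o(1)$ to $\bar J$.

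(ii) In this part the constants do not depend on $\kappa$. By \eqref{eq:G}, $u$ minimizes $\sum_{i,j}P_{ij}\omega_{ij}\norm{e_{ij}}^2$. Comparison with $u=0$ and \eqref{eq:zbound} give
\[
\sum_{i,j}\pi_i\pi_j\omega_{ij}\norm{a_{ij}u_i+a_{ji}u_j}^2\le C.
\]
For a nonempty set $U$ of nodes, apply Lemma~\ref{lem:linear} on $U$ with $m^*$, $\sigma=1$, unit symmetric weights, and $p=\pi/\pi(U)$. The operator there is self-adjoint and nonnegative for $\norm\cdot_p$, and its inverse is bounded. Hence
\[
\sum_{i,j\in U}\pi_i\pi_j\norm{a_{ij}u_i+a_{ji}u_j}^2\ge c\sum_{i,j\in U}\pi_i\pi_j\norm{u_j}^2.
\]
Now $\omega_{ij}\asymp\min\{\lambda_i,\lambda_j,1/\kappa\}$. Integrating over the sets $U=\{i:\lambda_i>r\}$, $0<r<1/\kappa$, gives
\begin{equation}\label{eq:layer}
\sum_{i,j}\pi_i\pi_j\omega_{ij}\norm{u_j}^2\le C.
\end{equation}

Fix an integer $n\ge2$. For some $r\in\{n,n^4,\dots,n^{4^{n-1}}\}$, the terms of \eqref{eq:layer} with $r<\lambda_j\le r^4$ sum to at most $C/n$. Let $\mathcal H=\{i:\lambda_i>r^4\}$, and take $\kappa\le cn^{-4^n}$. Then $\omega_{ij}\ge cr^4$ on $\mathcal H\times\mathcal H$, and $\omega_{ij}=1/(1-P_{ij})$ elsewhere. Dyads that avoid $\mathcal H$ again contribute equally to $\bar J$ and $\bar H$. By \eqref{eq:zbound} and the choice of $r$, the dyads with $i\in\mathcal H$ and $\lambda_j>r$ contribute at most $C/r+C/n$ to $\bar J$.

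The remaining dyads have $i\in\mathcal H$ and $\lambda_j\le r$, so $\omega_{ij}\le Cr$. There are two cases.

If $\pi(\mathcal H)>r^{-2}$, the terms of \eqref{eq:layer} in $\mathcal H\times\mathcal H$ give $\sum_{i\in\mathcal H}\pi_i\norm{u_i}^2\le Cr^{-2}$. Summed over the remaining dyads, $\pi_i\pi_j\omega_{ij}\norm{e'_{ij}-e_{ij}}^2$ is then at most $C/r$. So their contributions to $\bar J$ and $\bar H$ differ by $O(r^{-1/2})$.

If $\pi(\mathcal H)\le r^{-2}$, their contribution to $\bar J$ is at most
\[
C\sum_{i\in\mathcal H}\pi_i\gamma_i^2+Cr\,\pi(\mathcal H)\sum_j\pi_j\norm{u_j}^2\le C\sum_{i\in\mathcal H}\pi_i\gamma_i^2+C/r.
\]
Without antisymmetric covariates, $\gamma_i\le C$, and the last sum is $O(r^{-2})$. Otherwise it is at most $C\,\#\{i:\lambda_i>n\}/\sum_it_i^3$, which \eqref{eq:tight} controls.

In both cases $\bar J\preceq\bar H+\epsilon_nI$ for large $N$, where $\epsilon_n\to0$ as $n\to\infty$.\qed

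\subsection{Proof of Corollary~\ref{cor:CW}}

Let $\tau=\E t_1$ and $\vartheta_i=t_i/\tau$. Then $\rho_N\asymp\tau^2$ and $\vartheta_1\asymp\Lambda_1$. By (C1), $T/(N\tau)\tp1$, and $N^{-1}\sum_i(1+\vartheta_i)^8\le C$ with probability approaching one. If $N^2\rho_N=O(1)$, then $T=O_p(1)$, and \eqref{eq:chi} makes the laws at any two coefficients contiguous. This rules out consistency. It remains to verify Assumption~\ref{as:id} with $\D=TI_d$.

We use two facts from \citet[Theorem 3.1 and Lemmas D.1 and F.3]{CW}. First, $h_N(\beta)$ is an average over ordered five-tuples of multilinear polynomials in the links, each with boundedly many monomials. The dyads of each monomial form a connected graph on the five nodes. The coefficients depend only on $\beta$ and the covariates of those nodes, and they and their derivatives in $\beta$ are uniformly bounded. Second, let $\bar h(\beta,Y)$ be obtained by substituting an array $Y$ for the links. Then $\bar h(\beta,P(\beta,s))=0$ for all $\beta$ and all $s\in(0,1)^N$.

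Bound each monomial by the product over a spanning tree, which has four dyads and node degrees between one and four. Then $\rho_N^{-4}\bar h(\beta,P)$ is a U-statistic in the node characteristics. Its kernel and the first two derivatives of the kernel are at most $C\prod_i(1+\vartheta_i)^4$, with the product taken over the five nodes. By (C1), (C2) and Chebyshev's inequality, it converges in probability to $h_0(\beta)$ for each $\beta$. Its first two derivatives are bounded with probability approaching one. Hence the convergence is uniform on $\mathcal B$, and the Jacobians at $\beta_0$ converge. Also $\bar h(\beta_0,P)=0$. By (C2), with probability approaching one,
\[
\rho_N^{-4}\norm{\bar h(\beta,P)}\ge c\norm{\beta-\beta_0}\quad\text{for all }\beta\in\mathcal B.
\]

Let $P'=P(\beta,s)$, where $K^{-1}\le s_i/t_i\le K$. Replace $P$ by $P'$ one factor at a time in each monomial. The spanning-tree bound and the Cauchy--Schwarz inequality give
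\begin{align*}
\rho_N^{-4}\norm{\bar h(\beta,P)-\bar h(\beta,P')}&\le\frac{C_K}{N^2}\sum_{i<j}\vartheta_i\vartheta_j(1+\vartheta_i)^3(1+\vartheta_j)^3\Big|\frac{P'_{ij}}{P_{ij}}-1\Big|\\
&\le\frac{C_K}T\Big\{\sum_{i<j}\frac{(P'_{ij}-P_{ij})^2}{P_{ij}}\Big\}^{1/2}.
\end{align*}
Since $\bar h(\beta,P')=0$, the inequality in Assumption~\ref{as:id} holds with probability approaching one, for each $K$. If $\rho_N\to0$, the number of nodes in Theorem~\ref{thm:eff}(i) is at most $C\sum_it_i^2=o_p(T)$.

Every subsequence has a further subsequence along which these statements hold almost surely, for all integers $K$. Apply the theorems conditionally on the node characteristics, and use dominated convergence.\qed

\subsection{Proof of Corollary~\ref{cor:rank}}

Let $\tau=e^{\nu_N}\le1$. Then $\tau F(\xi_i)\le t_i\le\tau e^{\xi_i}$, so $\rho_N\asymp\tau^2$. The strong law of large numbers gives $T\asymp N\tau$ and $S\asymp N\tau^2$. For $K\ge0$, the ratio in \eqref{eq:tight} is at most $CN^{-1}\sum_ie^{3\xi_i}\one\{\xi_i>K\}$. This proves \eqref{eq:tight}.

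We turn to Assumption~\ref{as:id}. The idea is that nodes of nearly the same type reveal their own fixed effects through their links with each other. Put $b=\beta-\beta_0$ and $|b|_\tau=\norm{b_O}+\tau\norm b$. For types $o=(x,\xi)$ and $o'=(x',\xi')$, moving the coefficient from $\beta_0$ to $\beta$ changes the log link probability by
\[
\zeta(o,o')=\{w(x,x')+w(x',x)\}^\top b-\bar F(o,o')\,w(x,x')^\top b-\bar F(o',o)\,w(x',x)^\top b,
\]
where $\bar F(o,o')=\int_0^1F(\nu_N+\xi+w(x,x')^\top(\beta_0+\theta b))\,d\theta$. Note that $\zeta(o,o)=0$, and that the first term involves only $b_O$. With $o_i=(X_i,\xi_i)$ and $\ell_i=\log(s_i/t_i)$,
\begin{equation}\label{eq:logdiff}
\log\{P_{ij}(\beta,s)/P_{ij}\}=\alpha_{ij}\ell_i+\alpha_{ji}\ell_j+\zeta(o_i,o_j),\qquad\alpha_{ij}\asymp1.
\end{equation}

Choose a finite set $\mathcal O$ of support points with two properties. First, the vectors $w(x,x')$ span $\mathbb R^d$ when $x'$ occurs in $\mathcal O$ and $x$ occurs in two different points of $\mathcal O$. Second, the vectors $w_O(x,x')+w_O(x',x)$ over $\mathcal O$ span the ordinary coordinates. Assumption~\ref{as:rank} and our choice of coordinates make this possible.

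Near $\mathcal O$, the function $\bar F$ and its derivatives in $\xi$ and $w$ are $O(\tau)$. So, given $\epsilon>0$, the points of $\mathcal O$ have disjoint neighborhoods, not depending on $N$ or $b$, on whose pairs $\zeta$ varies by at most $\epsilon|b|_\tau$. Select three nodes from each neighborhood. Let $\Delta$ be the largest absolute value of \eqref{eq:logdiff} over pairs of distinct selected nodes. In the next paragraph, the constants do not depend on $\epsilon$.

Within a neighborhood, $|\alpha_{ij}\ell_i+\alpha_{ji}\ell_j|\le\Delta+\epsilon|b|_\tau$. Two of the three $\ell_i$ have the same sign, so all three are $O(\Delta+\epsilon|b|_\tau)$. By \eqref{eq:logdiff}, $|\zeta|\le C(\Delta+\epsilon|b|_\tau)$ on $\mathcal O^2$. Now let $o=(x,\xi)$ and $\tilde o=(x,\tilde\xi)$ be distinct points of $\mathcal O$. For $o'=(x',\xi')\in\mathcal O$,
\[
|\zeta(o,o')-\zeta(\tilde o,o')|=|\bar F(o,o')-\bar F(\tilde o,o')|\,|w(x,x')^\top b|\ge c\tau|w(x,x')^\top b|.
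\]
The first spanning property gives $\tau\norm b\le C(\Delta+\epsilon|b|_\tau)$. The formula for $\zeta$ and the second spanning property then give the same bound for $\norm{b_O}$. For a small fixed $\epsilon$, we conclude that $|b|_\tau\le C\Delta$.

Almost surely, each neighborhood eventually contains at least $cN$ nodes, and these nodes have $t_i\asymp\tau$. Bound $\Delta^2$ by the sum of the squares of \eqref{eq:logdiff} over the selected pairs, and average over all selections. For $K^{-1}\le s_i/t_i\le K$, this gives
\[
N^2\tau^2|b|_\tau^2\le C_K\sum_{i<j}\{P_{ij}(\beta,s)-P_{ij}\}^2/P_{ij}.
\]
Since $\norm{\D b}\le CN\tau|b|_\tau$, Assumption~\ref{as:id} holds. Parts (a) and (b) follow.

For (c), $S$ is bounded. By \eqref{eq:chi}, laws that differ only in $\beta_A$ are mutually contiguous, so $\beta_A$ cannot be estimated consistently. Part (a) applies to the model with covariates $X_O$, coefficient $\beta_{0,O}$ and the same fixed effects. Contiguity carries its rate over to the true law. If $N\rho_N\to0$, then $S\to0$. By \eqref{eq:chi}, the total variation distance between the two laws then tends to zero, so the normal limit carries over as well.\qed

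\begin{thebibliography}{99}
\bibitem[Chatterjee et al.(2011)]{CDS} Chatterjee, S., P. Diaconis, and A. Sly (2011): ``Random Graphs with a Given Degree Sequence,'' \emph{Annals of Applied Probability}, 21, 1400--1435.
\bibitem[Chen and Wu(2026)]{CW} Chen, H. and Z. Wu (2026): ``Moment Restrictions for Dyadic Network Formation Models with Nontransferable Utility,'' arXiv:2609.12545.
\bibitem[Chernozhukov et al.(2018)]{DML} Chernozhukov, V., D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey, and J. Robins (2018): ``Double/Debiased Machine Learning for Treatment and Structural Parameters,'' \emph{Econometrics Journal}, 21, C1--C68.
\bibitem[Fern\'andez-Val and Weidner(2016)]{FW} Fern\'andez-Val, I. and M. Weidner (2016): ``Individual and Time Effects in Nonlinear Panel Models with Large $N$, $T$,'' \emph{Journal of Econometrics}, 192, 291--312.
\bibitem[Gao et al.(2023)]{GLX} Gao, W. Y., M. Li, and S. Xu (2023): ``Logical Differencing in Dyadic Network Formation Models with Nontransferable Utilities,'' \emph{Journal of Econometrics}, 235, 302--324.
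\bibitem[Gao et al.(2026)]{GLZ} Gao, W. Y., M. Li, and Y. Zheng (2026): ``Laplace Approximation for Sparse Network Formation with Correlated Random Effects,'' arXiv:2612.27832.
\bibitem[Graham(2017)]{Graham} Graham, B. S. (2017): ``An Econometric Model of Network Formation with Degree Heterogeneity,'' \emph{Econometrica}, 85, 1033--1063.
\bibitem[Hahn and Newey(2004)]{HN} Hahn, J. and W. Newey (2004): ``Jackknife and Analytical Bias Reduction for Nonlinear Panel Models,'' \emph{Econometrica}, 72, 1295--1319.
\bibitem[Li et al.(2026)]{LSZ} Li, M., Z. Shi, and Y. Zheng (2026): ``Bagging the Network,'' arXiv:2410.23852.
\bibitem[Marshall(2026)]{Marshall} Marshall, J. (2026): ``The Econometrics of Utility Transferability in Dyadic Network Formation Models,'' arXiv:2603.25641.
\bibitem[Schick(1986)]{Schick} Schick, A. (1986): ``On Asymptotically Efficient Estimation in Semiparametric Models,'' \emph{Annals of Statistics}, 14, 1139--1151.
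\bibitem[van der Vaart(1998)]{vdV} van der Vaart, A. W. (1998): \emph{Asymptotic Statistics}, Cambridge University Press.
\bibitem[Yatracos(1985)]{Yatracos} Yatracos, Y. G. (1985): ``Rates of Convergence of Minimum Distance Estimators and Kolmogorov's Entropy,'' \emph{Annals of Statistics}, 13, 768--774.
\end{thebibliography}

\end{document}
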